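\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\J}{\mathbb J}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fj}{\mathfrak j}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Ch}{\mathcal C}
\newcommand{\ii}{\mathrm i}
\newcommand{\blq}{[\![}
\newcommand{\brq}{]\!]}
\newcommand{\can}{\mathit{can}}
\DeclareMathOperator{\Ann}{Ann}
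\DeclareMathOperator{\im}{im}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Splitting Generalized Contact Bundles One Coordinate at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schnitzer and Vitagliano proved that a generalized contact bundle splits locally, up to a $B$-field transformation, into a contact or symplectic factor and a transverse factor. We give a short and elementary proof. It is an induction on the dimension of the characteristic leaf, and its analytic input is the flow-box theorem, the inverse function theorem and linear ordinary differential equations. No normal form for Jacobi, Poisson or contact structures is assumed.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Generalized contact bundles were defined by Vitagliano and Wade \cite{VW} as a counterpart, in odd dimensions, of generalized complex manifolds \cite{G}. Each of them has an underlying Jacobi structure, hence a singular foliation whose leaves are contact or locally conformal symplectic (lcs) according to the parity of their dimension. Their local structure is governed by two splitting theorems of Schnitzer and Vitagliano \cite{SV}. We state them informally here, and precisely in Section \ref{sec:splitting}.

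\begin{theorem*}[\textbf{A}]
Near a point $x_0$ of an odd dimensional leaf, a generalized contact bundle is a $B$-field transform of a product. One factor is the standard contact space. The other is a homogeneous generalized complex structure on any given transversal, and its homogeneous Poisson structure vanishes at $x_0$.
\end{theorem*}

\begin{theorem*}[\textbf{B}]
Near a point $x_0$ of an even dimensional leaf, a generalized contact bundle is a $B$-field transform of a product. One factor is the standard symplectic space. The other is a generalized contact structure on any given transversal, and its Jacobi structure vanishes at $x_0$.
\end{theorem*}

The proof in \cite{SV} starts from the two splitting theorems of Dazord, Lichnerowicz and Marle for Jacobi structures \cite{DLM}. It determines the structure induced on each kind of transversal, and then, following Bursztyn, Lima and Meinrenken \cite{BLM}, takes the limit at infinite time of a flow of automorphisms covering an Euler vector field. Schnitzer \cite{S,Sth} later replaced \cite{DLM} by a normal form theorem around transversals, which rests on the linearization of Euler-like derivations. Schnitzer and Tortorella \cite{ST} obtained that normal form, for real Dirac-Jacobi structures, from sprays and dual pairs. These normal forms also apply to large transversals, about which we have nothing to say.

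The aim of this paper is to show that the local theorems need none of these tools. We apply a single lemma repeatedly. Suppose that a complex Dirac-Jacobi structure $\fL$ has a section $(\Delta,\chi)$ with $\Delta=\partial/\partial t$ real and $\Im\chi=d_Dq$. Integrating $\chi$ in $t$ shows that $\fL$ comes from the hypersurface $t=0$, up to a complex $B$-field whose imaginary part is \emph{exactly} $-d_D(q\,dt)$. In a generalized contact bundle every Hamiltonian derivation extends to such a section. If $q$ vanishes on the transversal, we get a term $-p\,dx$ of the Darboux form, and a second use of the lemma, with $q=0$, removes the direction of $p$. If $q=1$, we get the term $du$. So the imaginary part of the $B$-field is in normal form from the start, and Theorems (A) and (B) are the odd and even cases of one induction.

Several ingredients have precedents. The induction follows the pattern of Weinstein's proof of the Poisson splitting theorem \cite{W}. Abouzaid and Boyarchenko \cite{AB} treated generalized complex manifolds one pair of Darboux coordinates at a time, taking Weinstein's theorem as input. For real Dirac structures, the rectification of a section by an exact $B$-field is due to Blohmann \cite[Section 3.2]{B}, and Lemma \ref{lem:rect} adapts his argument. The sections (\ref{eq:h}) below are also used in \cite{SV}, as are their generalized complex analogues in \cite{AB,BLM}. What we add is the computation of the imaginary part in Lemma \ref{lem:rect}, and the choice of sections and hypersurfaces that turns this lemma into a complete proof.

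Section \ref{sec:prelim} fixes the notation. Section \ref{sec:sub} contains the rectification lemma and some linear algebra. The splitting theorems are proved in Section \ref{sec:splitting}. Section \ref{sec:regular}, which is not needed for them, recovers the normal forms at regular points, namely Theorems (C) and (D) of \cite{SV}.

\section{Preliminaries}\label{sec:prelim}

This section consists of definitions and their immediate consequences. The notation is essentially that of \cite{SV}; see also \cite{V,VW}. We work with germs at a point $x_0$, and shrink neighborhoods without notice.

\subsection{The gauge algebroid}

Let $L\to M$ be a real line bundle. We write $DL$ for the bundle of derivations of $L$, and $\sigma:DL\to TM$ for the symbol. The kernel of $\sigma$ is spanned by the identity derivation $\one$. A derivation generates a local flow of line bundle automorphisms. \emph{Atiyah forms} are $L$-valued alternating forms on $DL$, and those of degree one are the sections of $J^1L=\operatorname{Hom}(DL,L)$. They carry a differential $d_D$, with $\langle d_Dq,\Delta\rangle=\Delta q$ for $q\in\Gamma(L)$, and obey the usual Cartan calculus. Moreover $\Lie_{\one}=\mathrm{id}$. Ordinary $L$-valued forms are regarded as Atiyah forms by means of $\sigma$.

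For the trivial line bundle $\R_M$ we have $D\R_M=TM\oplus\langle\one\rangle$ and $J^1\R_M=T^*M\oplus\langle\fj\rangle$, where $\fj=d_D1$. In this case $d_D=d+\fj\wedge{}$, with the convention $d\fj=0$.

\subsection{Dirac-Jacobi and generalized contact structures}

The \emph{omni-Lie algebroid} $\D L=DL\oplus J^1L$ has the projection $p_D$ onto $DL$, the symmetric pairing $\langle\chi,\Delta\rangle+\langle\psi,\square\rangle$ of $(\Delta,\psi)$ with $(\square,\chi)$, and the bracket
\[
\blq(\Delta,\psi),(\square,\chi)\brq=([\Delta,\square],\ \Lie_\Delta\chi-\iota_\square d_D\psi).
\]
A \emph{complex Dirac-Jacobi structure} is a maximal isotropic subbundle $\fL\subset\D L\otimes\C$ whose sections are closed under the bracket. If $B$ is a closed complex Atiyah $2$-form, then
\[
\fL^B=\{(\Delta,\psi+\iota_\Delta B):(\Delta,\psi)\in\fL\}
\]
is again such a structure. We reserve the name \emph{$B$-field transformation} for real $B$. The \emph{real elements} of $\fL$ are those of $\fL\cap\D L$, and their complex span is $\fL\cap\overline\fL$. We also put
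\[
\Ch(\fL)=\sigma(p_D\fL\cap DL)\subset TM .
\]
Clearly $\Ch(\fL^B)=\Ch(\fL)$, even for complex $B$.

A \emph{generalized contact structure} is a skew-symmetric endomorphism
\[
\K=\begin{pmatrix}\varphi&J^\sharp\\ \omega_\flat&-\varphi^\dag\end{pmatrix}
\]
of $\D L$ with $\K^2=-\mathrm{id}$, whose $+\ii$-eigenbundle $\fL$ is involutive. These eigenbundles are precisely the complex Dirac-Jacobi structures with no nonzero real elements, which are said to be of \emph{generalized contact type}. The skew form $J$ is the underlying Jacobi structure, and the \emph{characteristic leaves} are the leaves of $\im\sigma J^\sharp$. For $q\in\Gamma(L)$, we write $X_q=J^\sharp d_Dq$.

\subsection{Backward images and products}

Let $\Phi:L'\to L$ be a fiberwise invertible map of line bundles. The \emph{backward image} of $\fL$ is the family of subspaces
\[
\Phi^!\fL=\{(\Delta,\Phi^*\psi):(\Phi_*\Delta,\psi)\in\fL\}.
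\]
We do not assume that it is smooth. The definition gives
\begin{equation}\label{eq:rules}
(\Phi\circ\Psi)^!\fL=\Psi^!\Phi^!\fL,\qquad \Phi^!(\fL^B)=(\Phi^!\fL)^{\Phi^*B}.
\end{equation}

For a submanifold $S\subset M$, let $I_S:L_S\to L$ be the inclusion of the restricted bundle, and put $\fL_S=I_S^!\fL$. Since $DL_S=\sigma^{-1}(TS)$, we have
\begin{equation}\label{eq:CS}
\Ch(\fL_S)=\Ch(\fL)\cap TS.
\end{equation}
Let $\nu_S=\Ann(DL_S)\subset J^1L|_S$. This is the bundle of $L$-valued conormal vectors. It is spanned by the $d_Dq$ with $q|_S=0$.

On $\R^k$, with $k=2d$ or $k=2d+1$, consider the $1$-forms
\[
\theta_{2d}=-\sum_{j=1}^d p_j\,dx^j,\qquad \theta_{2d+1}=du-\sum_{j=1}^d p_j\,dx^j .
\]
The \emph{standard models} are
\[
\fL^k_{\can}=\{(\Delta,\ \ii\,\iota_\Delta d_D\theta_k):\Delta\in D\R_{\R^k}\otimes\C\}.
\]
For odd $k$ this is the standard contact structure, called $\fL^{\mathit{odd}}_{\can}$ in \cite{SV}. For even $k$ it is the standard homogeneous symplectic structure, called $\fL^{\mathit{ev}}_{\can}$ there.

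Let $P_N$ and $P_U$ be the projections of $\R_{N\times U}$ onto $\R_N$ and $\R_U$. The \emph{flat product} $\fM\times^!\fM'$ of structures on $\R_N$ and $\R_U$ consists of all $(\Delta,\psi+\psi')$ with $(\Delta,\psi)\in P_N^!\fM$ and $(\Delta,\psi')\in P_U^!\fM'$. In particular, for $U$ open in $\R^k$,
\begin{equation}\label{eq:product}
\fM\times^!\fL^k_{\can}=(P_N^!\fM)^{\ii\,d_D\theta_k}.
\end{equation}

\subsection{Homogeneous generalized complex structures}

\begin{definition}[\cite{SV}]
A \emph{homogeneous generalized complex structure} on $N$ consists of a generalized complex structure
$\J=\left(\begin{smallmatrix}A&\pi^\sharp\\ \mu_\flat&-A^*\end{smallmatrix}\right)$
and a section $\Z=(Z,\zeta)$ of $\T N=TN\oplus T^*N$ such that, with $b=(d\zeta)_\flat$,
\begin{equation}\label{eq:hom}
\Lie_ZA=\pi^\sharp b,\qquad \Lie_Z\pi=-\pi,\qquad \Lie_Z\mu_\flat=\mu_\flat-bA-A^*b .
\end{equation}
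Its \emph{homogeneous Poisson structure} is $(\pi,Z)$.
\end{definition}

Such a pair is encoded in the subbundle $\fL_{(\J,\Z)}=\langle a\rangle\oplus e(\fL_\J)$ of $\D\R_N\otimes\C$. Here $\fL_\J$ is the $+\ii$-eigenbundle of $\J$, and
\begin{equation}\label{eq:ae}
a=(\one-Z,\ \zeta+\zeta(Z)\fj),\qquad e(X,\eta)=\big(X,\ \eta+(\eta(Z)-\zeta(X))\fj\big).
\end{equation}
A structure $\fM$ is of \emph{homogeneous generalized complex type} if $\fM\cap\overline\fM$ has rank one and $p_D\fM+p_D\overline\fM=DL\otimes\C$. Both conditions are evident for $\fL_{(\J,\Z)}$.

\section{Restriction to submanifolds}\label{sec:sub}

\subsection{Real elements}

Let $\fL$ be the $+\ii$-eigenbundle of a generalized contact structure $\K$. Every element of $\fL$ equals $\K\alpha+\ii\alpha$, where $\alpha\in\D L$ is its imaginary part. So the elements of $\fL$ whose first component is real are exactly
\begin{equation}\label{eq:h}
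h(\psi)=(J^\sharp\psi,\ \ii\psi-\varphi^\dag\psi),\qquad\psi\in J^1L .
\end{equation}
In particular $\Ch(\fL)=\im\sigma J^\sharp$ is the tangent distribution to the leaves. The element $h(\psi)$ restricts to a real element of $\fL_S$ if and only if $J^\sharp\psi\in DL_S$ and $I_S^*\psi=0$. Hence, for every submanifold $S$,
\begin{equation}\label{eq:real}
\fL_S\cap\D L_S=\{(J^\sharp\eta,\ -I_S^*\varphi^\dag\eta):\eta\in\nu_S,\ J^\sharp\eta\in DL_S\}.
\end{equation}
A version of this formula, for transversals to contact leaves, appears in \cite[Section 3.1]{SV}. If $S$ is a hypersurface, then $\nu_S$ has rank one, and the condition $J^\sharp\eta\in DL_S$ holds automatically because $\langle\eta,J^\sharp\eta\rangle=0$.

\subsection{Rectification}

Let $\Delta$ be a real derivation whose symbol is transverse at $x_0$ to a hypersurface $S$. Its flow identifies $M$ with $S\times(-\epsilon,\epsilon)$ and $L$ with $L_S\times(-\epsilon,\epsilon)$, so that $\Delta=\partial/\partial t$. We call $t$ the \emph{flow parameter}, and the projection $P:L\to L_S$ the \emph{flow retraction}.

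\begin{lemma}\label{lem:rect}
Let $\fL$ be a complex Dirac-Jacobi structure with a section $(\Delta,\chi)$, where $\Delta$ is as above and $\Im\chi=d_Dq$ for some $q\in\Gamma(L)$. Then $q=P^*(q|_S)$, the family $\fL_S$ is a complex Dirac-Jacobi structure, and
\[
\fL=(P^!\fL_S)^{B-\ii\,d_D(q\,dt)}
\]
for a real closed Atiyah $2$-form $B$.
\end{lemma}

\begin{proof}
The product decomposition gives
\[
\D L=\D L_S\oplus\langle(\Delta,0)\rangle\oplus(dt\otimes L),
\]
and both $\Lie_\Delta$ and $\blq(\Delta,0),-\brq$ act by differentiating components with respect to $t$. By isotropy, $\langle\chi,\Delta\rangle=0$. The imaginary part of this equation is $\Delta q=0$, so $q$ is independent of $t$.

Define an Atiyah $1$-form by $\beta_t=\int_0^t\chi_s\,ds$. Then $\Lie_\Delta\beta=\chi$ and $\iota_\Delta\beta=0$, so that $\iota_\Delta d_D\beta=\chi$. Also $I_S^*\beta=0$, and
\[
\Im\beta=t\,d_Dq=d_D(tq)-q\,dt .
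\]
Thus $d_D\beta=B-\ii\,d_D(q\,dt)$, with $B=d_D\Re\beta$.

The structure $\fL'=\fL^{-d_D\beta}$ contains $(\Delta,0)$. By involutivity, a local frame of $\fL'$ satisfies a linear differential equation in $t$, so its span is independent of $t$. By isotropy, no element of $\fL'$ has a $dt$-component. Therefore
\[
\fL'=\fM\oplus\langle(\Delta,0)\rangle=P^!\fM
\]
for a subbundle $\fM\subset\D L_S\otimes\C$. This subbundle is isotropic of maximal rank. It is involutive, because $t$-independent sections of $\D L_S$ have the same bracket on $M$ as on $S$. Finally, apply $I_S^!$ to $\fL=(P^!\fM)^{d_D\beta}$. From (\ref{eq:rules}), $P\circ I_S=\mathrm{id}$ and $I_S^*\beta=0$ we get $\fL_S=\fM$.
\end{proof}

\section{Splitting theorems}\label{sec:splitting}

Let $(L\to M,\K)$ be a generalized contact bundle, with $+\ii$-eigenbundle $\fL$. A \emph{transversal} at $x_0$ is a submanifold $N\ni x_0$ such that
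\[
T_{x_0}M=T_{x_0}N\oplus\Ch(\fL)_{x_0}.
\]
Its codimension is the dimension of the leaf $\mathcal O$ through $x_0$. By (\ref{eq:CS}),
\begin{equation}\label{eq:CN}
\Ch(\fL_N)_{x_0}=0 .
\end{equation}

\subsection{The induction}

\begin{proposition}\label{prop:main}
Let $N$ be a transversal at $x_0$ of codimension $k$, and fix a trivialization of $L_N$. Near $x_0$, the family $\fL_N$ is a complex Dirac-Jacobi structure, and the trivialization extends to an isomorphism $L\cong\R_{N\times U}$, with $U$ a neighborhood of $0$ in $\R^k$ and $N=N\times\{0\}$, under which
\begin{equation}\label{eq:main}
\fL=(P_N^!\fL_N)^{B+\ii\,d_D\theta_k}
\end{equation}
for a real closed Atiyah $2$-form $B$. Moreover:
\begin{enumerate}
\item if $k$ is even, $\fL_N$ has no nonzero real elements;
\item if $k$ is odd, the real elements of $\fL_N$ form a line bundle, which is spanned at $x_0$ by an element with first component $\one$.
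\end{enumerate}
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{eq:inj}
J^\sharp\text{ is injective on }(\nu_N)_{x_0}.
\end{equation}
Indeed, if $J^\sharp\eta=0$, then $\eta$ annihilates $\im J^\sharp$ by skew-symmetry. So the covector $\eta$ vanishes on $\Ch(\fL)_{x_0}$ as well as on $T_{x_0}N$, and $\eta=0$.

We argue by induction on $k$. For $k=0$ there is nothing to prove.

\medskip
\noindent\emph{The case $k=1$.} Let $\tau$ be a frame of $\nu_N$. Then $J^\sharp\tau\in DL_N$, so its symbol at $x_0$ lies in $T_{x_0}N\cap\Ch(\fL)_{x_0}=0$. By (\ref{eq:inj}), $J^\sharp\tau=c\one$ at $x_0$, with $c\neq0$. Together with (\ref{eq:real}), this proves (2).

Extend the trivializing section of $L_N$ to a nowhere vanishing section $q$ of $L$. At $x_0$,
\[
\langle\tau,X_q\rangle=-\langle d_Dq,J^\sharp\tau\rangle=-cq\neq0 ,
\]
so the symbol of $X_q$ is transverse to $N$. Apply Lemma \ref{lem:rect} to $h(d_Dq)$ and $N$. Trivialize $L$ by $q$, and put $u=-t$. Then the flow retraction is $P_N$ and $-q\,dt=du=\theta_1$, which gives (\ref{eq:main}).

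\medskip
\noindent\emph{The case $k\geq2$.} We cut down $M$ twice, and then use the induction hypothesis.

\smallskip
\emph{First cut.} Since $\ker\sigma$ has rank one, (\ref{eq:inj}) provides a section $q$ of $L$ with $q|_N=0$ and $\sigma(X_q)_{x_0}\neq0$. This vector lies in $\Ch(\fL)_{x_0}$, so it is not tangent to $N$. Choose a hypersurface $S\supset N$ transverse to it, and apply Lemma \ref{lem:rect} to $h(d_Dq)$ and $S$. Writing $x$ for the flow parameter, we find that $\fL_S$ is a complex Dirac-Jacobi structure and
\begin{equation}\label{eq:cut1}
\fL=(P^!\fL_S)^{B_1-\ii\,d_D(q\,dx)},\qquad B_1\text{ real}.
\end{equation}

\smallskip
\emph{Second cut.} Let $\tau$ be a frame of $\nu_S$, and put $Y=J^\sharp\tau$. By (\ref{eq:real}), $(Y,-I_S^*\varphi^\dag\tau)$ is a real section of $\fL_S$. Along $S$ we have
\begin{equation}\label{eq:Yq}
Yq=\langle d_Dq,J^\sharp\tau\rangle=-\langle\tau,X_q\rangle\neq0 .
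\end{equation}
Hence $M'=S\cap\{q=0\}$ is a hypersurface of $S$, it contains $N$, and it is transverse to $\sigma(Y)$. Apply Lemma \ref{lem:rect} on $S$ to this real section, with the zero section of $L_S$ in the role of $q$. We find that $\fL_{M'}$ is a complex Dirac-Jacobi structure and
\begin{equation}\label{eq:cut2}
\fL_S=(Q^!\fL_{M'})^{B_2},\qquad B_2\text{ real},
\end{equation}
where $Q:L_S\to L_{M'}$ is the flow retraction.

\smallskip
\emph{Conclusion.} The bundle $\nu_{M'}$ is spanned by $\tau$ and $d_Dq$, and $J$ is non-degenerate on it by (\ref{eq:Yq}). So no nonzero $\eta\in\nu_{M'}$ has $J^\sharp\eta\in DL_{M'}$. By (\ref{eq:real}), $\fL_{M'}$ is of generalized contact type. By (\ref{eq:CS}) and the inclusion $N\subset M'$, the submanifold $N$ is a transversal for $\fL_{M'}$, of codimension $k-2$.

Since $(\fL_{M'})_N=\fL_N$, the induction hypothesis gives all the assertions about $\fL_N$. It also gives an identification $L_{M'}\cong\R_{N\times U'}$ under which
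\begin{equation}\label{eq:ind}
\fL_{M'}=(P_N^!\fL_N)^{B_3+\ii\,d_D\theta_{k-2}},\qquad B_3\text{ real}.
\end{equation}
Pull this trivialization back to $L$ along $Q\circ P$. The section $q$ becomes a function $p$. Let $r:M\to M'$ be the retraction covered by $Q\circ P$. The functions $x$ and $p$ cut out $M'$ and have independent differentials, so $(r,x,p):M\to M'\times\R^2$ is a diffeomorphism near $x_0$. It turns $Q\circ P$ into the standard projection. Substituting (\ref{eq:ind}) into (\ref{eq:cut2}), and the result into (\ref{eq:cut1}), we obtain from (\ref{eq:rules})
\[
\fL=(P_N^!\fL_N)^{B+\ii\,d_D(\theta_{k-2}-p\,dx)},
\]
where $B$ is the sum of the pull-backs of $B_1$, $B_2$ and $B_3$. This is (\ref{eq:main}).
\end{proof}

\begin{remark}\label{rem:leaf}
Take $U$ to be a cube, and let $v$ be a coordinate vector field on $U$. By (\ref{eq:main}), $v$ is the first component of a smooth section of $\fL$. By (\ref{eq:h}), $v=J^\sharp\psi$ for a smooth $\psi$, so its flow lines stay in the leaves. Thus $\{x_0\}\times U$ is contained in $\mathcal O$, and it is open in $\mathcal O$ for dimension reasons.
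\end{remark}

\subsection{Splitting at a contact point}

Here is the precise form of Theorem (A).

\begin{theorem}\label{thm:A}
Let $N$ be a sufficiently small transversal at $x_0$ to a leaf $\mathcal O$ of dimension $k=2d+1$. There exist a neighborhood $U$ of $0$ in $\R^k$, an isomorphism $\Phi:L\to\R_{N\times U}$ defined near $x_0$, and a real closed Atiyah $2$-form $B$, such that:
\begin{enumerate}
\item the base map of $\Phi$ takes $N$ to $N\times\{0\}$, and a neighborhood of $x_0$ in $\mathcal O$ to $\{x_0\}\times U$;
\item $\Phi$ takes $\fL$ to $(\fL_N\times^!\fL^k_{\can})^B$.
\end{enumerate}
The structure $\fL_N$ is of homogeneous generalized complex type. In any trivialization of $L_N$ it equals $\fL_{(\J,\Z)}$, near $x_0$, for a homogeneous generalized complex structure $(\J,\Z)$ such that $\pi$ and $Z$ vanish at $x_0$.
\end{theorem}

\begin{proof}
Items (1) and (2) are Proposition \ref{prop:main}, Remark \ref{rem:leaf} and (\ref{eq:product}). It remains to read off $(\J,\Z)$, which we do along the lines of \cite[Section 2.2]{SV}.

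By Proposition \ref{prop:main}(2), the real elements of $\fL_N$ are the multiples of a section $a$ with $\one$-component equal to $1$. Being isotropic, $a$ has the form (\ref{eq:ae}) for some $(Z,\zeta)$. The map $e$ in (\ref{eq:ae}) is an isometry of $\T N$ onto the bundle of elements that are orthogonal to $a$ and have no $\one$-component. Hence $\fL_N=\langle a\rangle\oplus e(\fL_\J)$, where $\fL_\J\subset\T N\otimes\C$ is maximal isotropic and has no nonzero real elements. It is therefore the $+\ii$-eigenbundle of an almost generalized complex structure $\J$.

For sections $\alpha,\alpha'$ of $\fL_\J$, the formula $d_D=d+\fj\wedge{}$ gives, modulo multiples of $(0,\fj)$,
\[
\blq e\alpha,e\alpha'\brq\equiv\blq\alpha,\alpha'\brq_{\T N},\qquad
\blq a,e\alpha\brq\equiv-(\Lie_Z+F)\alpha,\qquad
F=\begin{pmatrix}0&0\\ b&-\mathrm{id}\end{pmatrix}.
\]
Here $\blq-,-\brq_{\T N}$ is the Dorfman bracket and $b=(d\zeta)_\flat$. Both left hand sides lie in $\fL_N$ and have no $\one$-component, so they lie in $e(\fL_\J)$. The first relation then says that $\J$ is integrable. The second says that the real operator $\Lie_Z+F$ preserves $\Gamma(\fL_\J)$, and so commutes with $\J$. Thus $\Lie_Z\J=\J F-F\J$, whose entries are the equations (\ref{eq:hom}).

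Finally, $(\pi^\sharp\eta,\ \ii\eta-A^*\eta)\in\fL_\J$ for every real covector $\eta$. So both $\im\pi^\sharp$ and $Z$ lie in $\Ch(\fL_N)$, which vanishes at $x_0$ by (\ref{eq:CN}).
\end{proof}

\subsection{Splitting at an lcs point}

Here is the precise form of Theorem (B).

\begin{theorem}\label{thm:B}
Let $N$ be a sufficiently small transversal at $x_0$ to a leaf $\mathcal O$ of dimension $k=2d$. Then there exist $U$, $\Phi$ and $B$ with properties \textup{(1)} and \textup{(2)} of Theorem \ref{thm:A}. The structure $\fL_N$ is of generalized contact type, and its Jacobi structure $J_N$ vanishes at $x_0$.
\end{theorem}

\begin{proof}
All but the last assertion is contained in Proposition \ref{prop:main}, Remark \ref{rem:leaf} and (\ref{eq:product}). By (\ref{eq:CN}), the image of $J_N^\sharp$ at $x_0$ lies in $\langle\one\rangle$. A skew form of rank at most one is zero.
\end{proof}

\section{The regular case}\label{sec:regular}

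For completeness we deduce the two normal forms of \cite{SV} at regular points. The deduction follows the outline given there. It uses two classical facts: the Newlander-Nirenberg theorem (an almost complex structure with involutive $T^{1,0}$ has holomorphic coordinates) and the Dolbeault lemma (a $\partial$-closed $(2,0)$-form on an open subset of $\C^n$ is locally $\partial$-exact).

Let $\dim M=2n+2d+1$, and suppose that $x_0$ is \emph{regular}, that is, the leaves near $x_0$ all have the same dimension. By (\ref{eq:main}), $\Ch(\fL)=\Ch(\fL_N)\oplus TU$. Hence $\Ch(\fL_N)=0$ at every point near $x_0$. By (\ref{eq:rules}) and (\ref{eq:product}), it suffices to normalize $\fL_N$ up to isomorphisms and $B$-field transformations.

\subsection{Regular contact points}

On $\R_{\C^n}$, let $\fL_{\C^n}=\langle(\one,0)\rangle\oplus T^{1,0}\C^n\oplus(T^{0,1}\C^n)^*$.

\begin{theorem}
Near a regular point of a $(2d+1)$-dimensional leaf, $\fL$ is isomorphic to a $B$-field transform of $\fL_{\C^n}\times^!\fL^{2d+1}_{\can}$.
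\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{thm:A}, $\Ch(\fL_N)=0$ forces $Z=0$ and $\pi=0$, so $a=(\one,\zeta)$. Since $\iota_{\one}d_D\zeta=\zeta$, replacing $\fL_N$ by $\fL_N^{-d_D\zeta}$ reduces us to the case $\zeta=0$. The last equation in (\ref{eq:hom}) now gives $\mu=0$. So $\J$ is the generalized complex structure of an integrable complex structure $A$, and holomorphic coordinates identify $\fL_N$ with $\fL_{\C^n}$.
\end{proof}

\subsection{Regular lcs points}

On $\R\times\C^n$, with coordinates $u$ and $z^j=x^j+\ii y^j$, let $\varphi_{\can}$ be the complex structure on the gauge algebroid of the trivial line bundle given by $\one\mapsto\partial/\partial u$ and $\partial/\partial x^j\mapsto\partial/\partial y^j$. Let $D^{1,0}$ be its $+\ii$-eigenbundle, and put $\fL_{\R\times\C^n}=D^{1,0}\oplus\Ann D^{1,0}$.

\begin{theorem}
Near a regular point of a $2d$-dimensional leaf, $\fL$ is isomorphic to a $B$-field transform of $\fL_{\R\times\C^n}\times^!\fL^{2d}_{\can}$.
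\end{theorem}

\begin{proof}
As in Theorem \ref{thm:B}, $\Ch(\fL_N)=0$ forces $J_N=0$. So the block $\varphi_N$ of the generalized contact structure on $N$ satisfies $\varphi_N^2=-\mathrm{id}$. Its $+\ii$-eigenbundle is $p_D\fL_N$, which is involutive.

Pass to $N\times\R$, with last coordinate $s$. Derivations $X+f\one$ correspond to the $s$-invariant vector fields $X+f\,\partial/\partial s$. Atiyah forms correspond to $e^s$ times $s$-invariant forms, with $\fj$ going to $ds$ and $d_D$ to $d$. Then $\varphi_N$ becomes an integrable complex structure preserved by $\partial/\partial s$. By the Newlander-Nirenberg theorem and the holomorphic flow-box theorem, there are holomorphic coordinates $w=s'+\ii u,\ z^1,\dots,z^n$ in which $\partial/\partial s=\partial/\partial s'$. The functions $u$, $z^j$ and $s'-s$ descend to $N$. Trivializing $L_N$ by $e^{s'-s}$, we may assume that $s'=s$ and $\varphi_N=\varphi_{\can}$.

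By maximal isotropy, there is an Atiyah form $\gamma$ of type $(2,0)$ such that
\[
\fL_N=\{(\Delta,\ \iota_\Delta\gamma+\psi):\Delta\in D^{1,0},\ \psi\in\Ann D^{1,0}\}.
\]
Involutivity says that $d_D\gamma$ vanishes on $D^{1,0}$. On $N\times\R$ this reads $\partial\gamma=0$. Now, for $g$ independent of $s$,
\[
\frac{\partial}{\partial w}(e^sg)=\frac{e^s}2\Big(g-\ii\frac{\partial g}{\partial u}\Big).
\]
Solving linear differential equations in $u$, we find $\rho_1=e^s\sum_j g_j\,dz^j$, with $g_j$ independent of $s$, such that $\gamma-\partial\rho_1$ has no terms in $dw$. This form is $\partial$-closed, so its coefficients are killed by $\partial/\partial w$. It therefore equals $e^{\overline w}\gamma_0$, for a $\partial$-closed $(2,0)$-form $\gamma_0$ defined near a point of $\C^n$. Write $\gamma_0=\partial\rho_0$. Then $\rho=\rho_1+e^{\overline w}\rho_0$ is an Atiyah form of type $(1,0)$ with $\partial\rho=\gamma$. The real closed form $B=d_D(\rho+\overline\rho)$ agrees with $\gamma$ on $D^{1,0}$, so $\fL_N^{-B}=\fL_{\R\times\C^n}$.
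\end{proof}

\end{document}
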